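\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The spectra of quantized hyperalgebras from one explicit map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chin and Krop determined the prime spectrum and the simple modules of
Lusztig's quantum group at an odd root of unity, and deduced an analogue of
Duflo's theorem. We give a short proof of all three results. The
comultiplication and the quantum Frobenius define a map from the quantum group
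to a product of matrix algebras over $U(\g)$. A one-line formula inverts this
map modulo a nilpotent ideal. No crossed products, Skolem--Noether theorem or
cohomology are needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic $0$, let $\g$ be a split semisimple Lie
algebra of rank $n$ over $k$, and put $U=U(\g)$. Let $\zeta\in k$ be a root of
unity of odd order $\ell>1$, with $3\nmid\ell$ if $\g$ has a factor of type
$G_2$. Let $H=U_\zeta$ be Lusztig's divided power quantum group with the
relations $K_i^\ell=1$ imposed. It is generated by the small quantum group
$u=\langle E_i,F_i,K_i\rangle$ and the set
\[
X=\{E_i^{(\ell)},\,F_i^{(\ell)},\,B_i : 1\le i\le n\},
\qquad B_i=\qb{K_i;0}{\ell}.
\]
Let $\Fr\colon H\to U$ be the quantum Frobenius map, and write $V^{\Fr}$ for
the pullback of a $U$-module $V$. A \emph{highest weight module} for $H$ is a
module generated by a common eigenvector of the $K_i$ and $B_i$ that is killed
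by all $E_i$ and $E_i^{(\ell)}$. No integrality is required. For $\lambda$ in
the set $\Lambda=\{0,\dots,\ell-1\}^n$ of restricted weights, let $L(\lambda)$
be the simple $H$-module of highest weight $\lambda$. Prime spectra carry the
Zariski topology.

\begin{theorem}[Chin--Krop {\cite[Theorems 1--3]{CK}}]\label{thm:CK}\leavevmode
\begin{enumerate}
\item[(a)] $\Spec H$ is homeomorphic to $\Spec u\times\Spec U$.
\item[(b)] The simple $H$-modules are, up to isomorphism, exactly the modules
$L(\lambda)\otimes V^{\Fr}$, where $\lambda\in\Lambda$ and $V$ is a simple
$U$-module of any dimension. Moreover
$L(\lambda)\otimes V^{\Fr}\cong V^{\Fr}\otimes L(\lambda)$.
\item[(c)] If $k$ is algebraically closed, every primitive ideal of $H$ is the
annihilator of a simple highest weight module.
\end{enumerate}
\end{theorem}

\subsection*{Previous proofs}
Chin and Krop use a cleaving map to write $H$ as a crossed product $u\#_tU$. A
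theorem of Chin on prime ideals under Hopf actions shows that each maximal
ideal $\m$ of $u$ is $U$-stable. They trivialize the action on $u/\m$ by the
Hopf algebra version of the Skolem--Noether theorem. They then trivialize the
cocycle, using Sweedler's comparison of Hopf and Lie algebra cohomology,
Whitehead's second lemma, and Doi's theorem on equivalent crossed products.
This gives $H/\m H\cong(u/\m)\otimes U$, and hence (a). For (b), which they
prove for algebraically closed $k$, they also need Quillen's lemma and an
argument relating this isomorphism to the comultiplication. I know of no other
proof of (a) or (c).

For finite-dimensional modules, (b) is Lusztig's tensor product theorem
\cite[Theorem 7.4]{L89}. The simplest proof I know is that of Andersen and
Mazorchuk \cite[\S3.3]{AM}, written for the integral category $\mathcal O$.
Like the proof for algebraic groups in \cite{CPS}, it uses the evaluation map
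$\operatorname{Hom}_u(L,M)\otimes L\to M$. It takes the normality of $u$ and
Lemma~\ref{lem:res} below as known. That argument adapts to other simple
modules, but it does not treat prime ideals.

\subsection*{What is new}
We write the isomorphism down, together with its inverse. Put
\[
R=\prod_{\lambda\in\Lambda}\End_k L(\lambda),
\]
let $\rho=(\rho_\lambda)\colon H\to R$ be the action map, and let $J$ be the
Jacobson radical of $u$.

\begin{theorem}\label{thm:map}
The algebra homomorphism
\[
\Phi=(\rho\otimes\Fr)\Delta\colon H\longrightarrow R\otimes U
\]
is surjective. Its kernel is $JH$, and this ideal is nilpotent.
\end{theorem}

The antipode computation in Lemma~\ref{lem:inv} replaces the whole crossed
product argument. It also makes a separate proof of the tensor product theorem
unnecessary, because pullback along $\Phi$ is, by definition, the tensor
product of modules. In particular, (b) holds without assuming that $k$ is
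algebraically closed.

The contribution is this route to Theorem~\ref{thm:CK}; the devices it uses
are classical. Untwisting by the antipode is familiar from the tensor identity
and the fundamental theorem of Hopf modules \cite[\S1.9]{Mo}. The idea of
exploiting a representation that extends from a normal subobject goes back to
Clifford \cite{Cl}; see \cite{Sch} for Hopf--Galois extensions.

\section{Standard facts}

We write $\Delta h=\sum h_1\otimes h_2$ for the comultiplication, $S$ for the
antipode, and $u^+=u\cap\ker\varepsilon$ for the augmentation ideal of $u$. Let
$\delta=(\id\otimes\Fr)\Delta\colon H\to H\otimes U$, an algebra map. Apart
from elementary ring theory, we use only the following facts. All of them are
also background in \cite{CK}.

\smallskip\noindent
\textbf{(F1) The small quantum group} \cite[\S8]{L90}. The algebra $u$ is a
finite-dimensional Hopf subalgebra of $H$, and $u=u_Fu_Ku_E$, where the three
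factors are the subalgebras generated by the $F_i$, the $K_i$ and the $E_i$.
Since $u$ is finite-dimensional and graded by the root lattice, all
sufficiently long products of $E_i$'s vanish, and likewise for the $F_i$'s.

\smallskip\noindent
\textbf{(F2) The Frobenius sequence is exact} (\cite[\S8]{L90},
\cite[\S5]{Lin}, \cite[\S3.4]{An}). The map $\Fr$ is a surjective Hopf algebra
map. It sends $E_i^{(\ell)},F_i^{(\ell)},B_i$ to the Chevalley generators
$\mathsf e_i,\mathsf f_i,\mathsf h_i$, and
\[
\ker\Fr=u^+H,\qquad u=\{h\in H:\delta(h)=h\otimes1\}.
\]

\smallskip\noindent
\textbf{(F3) Coproducts.} For $x\in X$ we have
$\Delta x\in x\otimes1+1\otimes x+u^+\otimes u^+$. This is read off from the
usual coproduct formulas \cite[\S9.3]{CP}, since $K_i^\ell=1$ and
$E_i^{(s)},F_i^{(s)},\qb{K_i;0}{s}\in u^+$ for $0<s<\ell$. Hence
\begin{equation}\label{eq:delta}
\delta(a)=a\otimes1\quad(a\in u),\qquad
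\delta(x)=x\otimes1+1\otimes\Fr(x)\quad(x\in X).
\end{equation}

\smallskip\noindent
\textbf{(F4) Weights} (\cite{L89}, \cite[\S11.2]{CP}). The module $L(\lambda)$
is the simple quotient of a Weyl module. So it is finite-dimensional and is the
direct sum of its weight spaces, its $\lambda$-weight space is a line, and each
of its weights is a weight of the simple $\g$-module of highest weight
$\lambda$. In particular, if $\lambda\in\Lambda$ and $\alpha_i$ is a simple
root, then $\lambda+\alpha_i$ and $\lambda\pm\ell\alpha_i$ are not weights of
$L(\lambda)$.

\smallskip\noindent
\textbf{(F5) Duflo's theorem} \cite{Du}, used only for (c). If $k$ is
algebraically closed, every primitive ideal of $U$ is the annihilator of a
simple highest weight $U$-module.

\section{Proof of Theorem \ref{thm:map}}

\begin{lemma}\label{lem:inv}
Let $\sigma\colon H\to A$ be an algebra map with $\sigma(u)=A$, and put
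$I=u\cap\ker\sigma$. Then $(\sigma\otimes\Fr)\Delta\colon H\to A\otimes U$ is
surjective with kernel $IH$.
\end{lemma}

\begin{proof}
Write $[h]$ for the class of $h$ in the vector space $H/IH$. Since
$A\cong u/I$, this space is a left $A$-module, with $\sigma(a)[h]=[ah]$ for
$a\in u$. The algebra map $(\sigma\otimes\Fr)\Delta$ sends $a\in u$ to
$\sigma(a)\otimes1$, so it induces an $A$-linear map
\[
\varphi\colon H/IH\to A\otimes U,\qquad
\varphi[h]=\sum\sigma(h_1)\otimes\Fr(h_2).
\]
We claim that its inverse is
\[
\psi\bigl(r\otimes\Fr(h)\bigr)=\sum r\,\sigma(Sh_1)\,[h_2].
\]
To see that $\psi$ is well defined, let $a\in u$ and $h\in H$. Since
$\Delta a\in u\otimes u$,
\[
\sum\sigma\bigl(S(a_1h_1)\bigr)[a_2h_2]
=\sum\sigma(Sh_1)\,\sigma(Sa_1)\sigma(a_2)\,[h_2]
=\varepsilon(a)\sum\sigma(Sh_1)[h_2].
\]
So the map $h\mapsto\sum\sigma(Sh_1)[h_2]$ kills $u^+H=\ker\Fr$, as required.
Finally,
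\begin{align*}
\psi\varphi[h]&=\sum\sigma(h_1)\sigma(Sh_2)[h_3]=[h],\\
\varphi\psi\bigl(r\otimes\Fr(h)\bigr)
&=\sum r\,\sigma(Sh_1)\sigma(h_2)\otimes\Fr(h_3)=r\otimes\Fr(h).\qedhere
\end{align*}
\end{proof}

The next lemma says that $\rho$ satisfies the hypothesis of
Lemma~\ref{lem:inv}. It is the well-known quantum analogue
(\cite[Proposition 7.1]{L89}, \cite[Theorem 1.9]{AW}) of a theorem of Curtis
\cite{Cu}, and both \cite{CK} and \cite{AM} quote it without proof. We include
a version of the standard highest weight argument, to show that no difficulty
has been moved into it.

\begin{lemma}\label{lem:res}
The $L(\lambda)$, $\lambda\in\Lambda$, restrict to a complete set of pairwise
non-isomorphic simple $u$-modules, and $\End_uL(\lambda)=k$. Hence, by
Wedderburn's theorem, $\rho(u)=R$ and $u\cap\ker\rho=J$.
\end{lemma}

\begin{proof}
For $x\in X$ and $a\in u$, \eqref{eq:delta} gives
$\delta(xa-ax)=(xa-ax)\otimes1$. So $xa-ax\in u$ by (F2).

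Let $v$ span the $\lambda$-weight space of $L=L(\lambda)$. Let $f$ be a nonzero
element of the simple right $H$-module $L^*$ that vanishes on the other weight
spaces. By (F4), $E_iv=0$ and $fF_i=0$, and the elements
$E_i^{(\ell)},F_i^{(\ell)}$ kill both $v$ and $f$. Also, $v$ and $f$ are
eigenvectors for the $K_i$ and $B_i$. By the first paragraph, $uv$ and $fu$ are
therefore stable under $X$, hence under $H$. Thus
\[
L=uv,\qquad L^*=fu=fu_E .
\]
By the second equality, a vector killed by $f$ and by all $E_i$ is zero. So the
common kernel of the $E_i$ on $L$ is $kv$. By (F1), every nonzero $u$-submodule
meets this kernel, so it contains $v$ and equals $L$. Every $u$-endomorphism of
$L$ preserves $kv$ and is therefore a scalar. On $kv$ the element $K_i$ acts by
$\zeta_i^{\lambda_i}$, where $\zeta_i=\zeta^{d_i}$ and the $d_i\in\{1,2,3\}$
symmetrize the Cartan matrix. Each $\zeta_i$ has order $\ell$, so the
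$u$-module $L$ determines $\lambda$.

Now let $M$ be any simple $u$-module. The common kernel of the $E_i$ on $M$ is
nonzero and is stable under the $K_i$, which commute and satisfy $K_i^\ell=1$.
So it contains some $w\ne0$ with $K_iw=\zeta_i^{\lambda_i}w$ for all $i$, where
$\lambda\in\Lambda$. With $L$ and $v$ as above, the submodule $D=u\,(v,w)$ of
$L\oplus M$ equals $u_F\,(v,w)$. Hence $\dim\bigl(D/\sum_iF_iD\bigr)\le1$. If
$M\not\cong L$, then $D=L\oplus M$, and by (F1) each summand contributes at
least $1$ to this dimension. So $M\cong L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:map}]
By the two lemmas, $\Phi$ is surjective with kernel $JH$. Being a kernel, $JH$
is a two-sided ideal, so $HJ\subseteq JH$. Hence $(JH)^m\subseteq J^mH=0$ for
large $m$.
\end{proof}

\section{Proof of Theorem \ref{thm:CK}}

A nilpotent ideal lies in every prime ideal and kills every simple module. So
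$\Phi$ identifies the prime spectrum of $H$, with its topology, and the simple
$H$-modules with those of
\[
R\otimes U=\prod_{\lambda\in\Lambda}\End_kL(\lambda)\otimes U .
\]
This is a finite product of matrix algebras $M_d(U)$. Recall that the ideals of
$M_d(U)$ are the $M_d(P)$ for ideals $P$ of $U$, and that this correspondence
preserves inclusions and products. The simple $M_d(U)$-modules are the
$k^d\otimes V$ for simple $U$-modules $V$, and $\Ann(k^d\otimes V)=M_d(\Ann V)$.
Write $\Phi_\lambda=(\rho_\lambda\otimes\Fr)\Delta$ and
\[
I(\lambda,P)=\Phi_\lambda^{-1}\bigl(\End_kL(\lambda)\otimes P\bigr).
\]

\smallskip\noindent
(a) The spectrum of a finite product is the topological disjoint union of the
spectra of the factors. So $(\lambda,P)\mapsto I(\lambda,P)$ is a homeomorphism
$\Lambda\times\Spec U\to\Spec H$, where $\Lambda$ is discrete. By
Lemma~\ref{lem:res}, $\Spec u$ is the discrete space of maximal ideals
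$\m_\lambda=\Ann_uL(\lambda)$, $\lambda\in\Lambda$. This proves (a). The
projection to $\Spec u$ is intersection with $u$, because
$\Phi_\lambda(a)=\rho_\lambda(a)\otimes1$ for $a\in u$.

\smallskip\noindent
(b) The simple $R\otimes U$-modules are the $L(\lambda)\otimes V$ with $V$
simple. Their pullbacks along $\Phi$ are, by definition, the modules
$L(\lambda)\otimes V^{\Fr}$. By (F3), the algebra map
$(\id\otimes\Fr)\Delta^{\mathrm{op}}$ also satisfies \eqref{eq:delta}, so it
agrees with $\delta$ on generators and equals $\delta$. This says that the flip
$L(\lambda)\otimes V^{\Fr}\to V^{\Fr}\otimes L(\lambda)$ is $H$-linear.

\smallskip\noindent
(c) By (b), every primitive ideal of $H$ has the form
\[
\Ann_H\bigl(L(\lambda)\otimes V^{\Fr}\bigr)=I(\lambda,\Ann_UV)
\]
with $V$ simple. The right side depends on $V$ only through $\Ann_UV$. So by
(F5) we may assume that $V$ has a highest weight vector $w$. Let $v$ be a
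highest weight vector of $L(\lambda)$. By \eqref{eq:delta}, $v\otimes w$ is
killed by the $E_i$ and $E_i^{(\ell)}$ and is an eigenvector for the $K_i$ and
$B_i$. It generates $L(\lambda)\otimes V^{\Fr}$, since this module is simple.
\qed

\begin{remark}
Chin and Krop also state that $L(\lambda)\otimes V^{\Fr}$ is isomorphic to
$L(\lambda)\otimes V$ with the factorwise action of
$H/\m_\lambda H\cong\End_kL(\lambda)\otimes U$. Lemma~\ref{lem:inv} with
$\sigma=\rho_\lambda$ shows that $\Phi_\lambda$ induces such an isomorphism of
algebras, and for this isomorphism the two modules are equal.

It is in fact the same isomorphism as theirs. Theirs has inverse
$r\otimes y\mapsto r\chi'(y)$, where $\chi'\colon U\to H/\m_\lambda H$ is a map
of $U$-comodule algebras whose image commutes with $u/\m_\lambda$. As they
observe, $\rho_\lambda\chi'$ is then a character of $U$, so it equals
$\varepsilon$. Hence
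$\Phi_\lambda\chi'(y)=\sum\rho_\lambda\chi'(y_1)\otimes y_2=1\otimes y$.
\end{remark}

\end{document}
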